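\documentclass[12pt]{article}

\usepackage{amsfonts}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{amsmath}
\usepackage{times}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}

\DeclareMathOperator{\Ap}{Ap}

\begin{document}

\title{Linear quotients of cubic monomial ideals and the limits of Fr\"oberg's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A square-free quadratic monomial ideal has linear quotients exactly when the complement of its graph is chordal. We prove that in degree three, and in every larger fixed degree, deciding whether a square-free monomial ideal has linear quotients is NP-complete. This holds even for ideals that have a linear resolution over every field. It follows that shellability is NP-complete for Cohen-Macaulay complexes of dimension $d$ on $d+4$ vertices. We also show that no monadic second-order condition on the complementary complex describes the cubic ideals with a linear resolution over all fields.
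\end{abstract}

\section{Introduction} \label{sec:intro}

A square-free monomial ideal generated in one degree is encoded by a uniform hypergraph, and one would like to read the algebra of the ideal from the hypergraph. In degree two this is possible. Fr\"oberg \cite{Fr90} proved that the edge ideal of a graph has a linear resolution if and only if the complement of the graph is chordal. Herzog, Hibi and Zheng \cite{HHZa} added a third equivalent condition, that the ideal has {\bf linear quotients}. This condition is Alexander dual to shellability, and it is the standard combinatorial reason for a resolution to be linear over all fields.

Much work has gone into extending these theorems to higher degrees. Notions of chordality for hypergraphs and simplicial complexes appear in \cite{ANS}, \cite{BP}, \cite{BYZ}, \cite{CFa}, \cite{Em10}, \cite{HaVT} and \cite{Wood}. In degree three the existence of a linear resolution already depends on the field, so there are two natural classes to describe: the ideals with linear quotients, and the ideals with a linear resolution over all fields. Woodroofe \cite{Wood} considered a non-trivial description of either linear resolutions or linear quotients unlikely. Connon and Faridi \cite{CFa} suggested that the second class might have a combinatorial classification. They gave a necessary condition in terms of cycles and chord sets, and later a complete criterion in characteristic $2$ \cite{CFb}.

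Our main result shows that the quadratic theory of linear quotients breaks down in the very next degree.

\begin{thm} \label{thm:main_intro}
Fix $d \geq 3$. It is NP-complete to decide whether a square-free monomial ideal generated in degree $d$ has linear quotients. The problem remains NP-hard for ideals that have a linear resolution over every field.
\end{thm}

Thus, unless $\mathrm{P}=\mathrm{NP}$, no notion of chordality that can be tested in polynomial time characterizes the cubic ideals with linear quotients. Unless $\mathrm{NP}=\mathrm{coNP}$, they are not characterized by excluding any family of efficiently verifiable configurations, finite or infinite, as induced cycles are excluded in degree two. By Alexander duality we obtain the following.

\begin{corollary} \label{cor:shell_intro}
Shellability is NP-complete for pure simplicial complexes whose number of vertices exceeds their dimension by four, even for those that are Cohen-Macaulay over every field.
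\end{corollary}

Both bounds are sharp, since the cases $d=2$ and ``dimension plus three'' amount to testing a graph for chordality. The closest earlier result is the theorem of Goaoc, Pat\'ak, Pat\'akov\'a, Tancer and Wagner \cite{GPPTW} that shellability of pure $2$-dimensional complexes is NP-complete. It concerns ideals of degree $N-3$ in $N$ variables, and gives no information in a fixed degree. Tancer \cite{Tan10} proved that $d$-collapsibility, a different elimination property, is NP-complete for $d \geq 4$. On the positive side, linear quotients and linear resolutions agree in three variables \cite{DS}, and for square-free ideals of degree at least $N-2$ \cite{FM}. We know of no earlier hardness result for linear quotients in bounded degree.

The difficulty in fixed degree is that the ideals are dense. We describe a cubic ideal by the triples that are \emph{not} generators, and a linear quotients order, read backwards, adds the other triples one at a time. We use Dochtermann's description \cite{Doch} of the legal steps. It is easy to encode a Boolean circuit in a few of the triples, but the remaining triples can then be used to bypass the circuit. We prevent this with a {\bf frame}, which blocks these triples until the circuit has accepted and releases all of them afterwards. The logical plan of the circuit, with choices, clauses, a conjunction and a feedback signal, follows \cite{Tan16} and \cite{GPPTW}. The closure process that we use is the weak saturation of Bollob\'as \cite{Bol}, and complexes in which such a process cannot start were studied by Lofano and Newman \cite{LN}.

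Theorem \ref{thm:main_intro} does not say that linear resolutions are hard to recognize. For the class proposed by Connon and Faridi we prove a limitation of another kind, which is much easier but needs no hypothesis from complexity theory.

\begin{thm} \label{thm:logic_intro}
No sentence of counting monadic second-order logic holds for a pure $2$-dimensional complex exactly when the facet ideal of its $2$-complement has a linear resolution over all fields. The same is true for linear resolutions in characteristic $0$.
\end{thm}

Section \ref{sec:prelim} fixes notation, and Section \ref{sec:completions} translates linear quotients into completions of a complex. We build the circuit in Section \ref{sec:circuit} and the frame in Section \ref{sec:frame}. Theorem \ref{thm:main_intro} and Corollary \ref{cor:shell_intro} are proved in Section \ref{sec:main}, and Theorem \ref{thm:logic_intro} in Section \ref{sec:all_fields}.

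\section{Preliminaries} \label{sec:prelim}

\subsection{Simplicial complexes and their closures}

Let $V$ be a finite set. A {\bf triple} is a $3$-subset of $V$, and we write $uvw$ for $\{u,v,w\}$. We identify a pure $2$-dimensional complex $\Gamma$ on $V$ with the set of its $2$-faces, which we call its {\bf triangles}. As in \cite{CFa}, the {\bf $2$-closure} $\Delta_2(\Gamma)$ is the complex of all subsets of $V$ whose triples all lie in $\Gamma$. In particular it contains every subset with at most two elements. The {\bf reduced Euler characteristic} of a complex $\Delta$ is
\[
 \tilde\chi(\Delta)=\sum_{F\in\Delta}(-1)^{|F|-1}.
\]

\subsection{Linear resolutions and linear quotients}

Let $k$ be a field. For $F \subseteq V$ let $x^F=\prod_{v\in F}x_v$ in $k[x_v : v\in V]$, and put
\[
 I(\Gamma)=\left(x^t : t \mbox{ is a triple and } t\notin\Gamma\right).
\]
This is the facet ideal of the $2$-complement of $\Gamma$, and the Stanley-Reisner ideal of $\Delta_2(\Gamma)$.

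Fr\"oberg's homological criterion \cite{Fr85} says that $I(\Gamma)$ has a linear resolution over $k$ if and only if $\tilde H_i(\Delta;k)=0$ for all $i \neq 1$ and all induced subcomplexes $\Delta$ of $\Delta_2(\Gamma)$ on non-empty vertex sets. These subcomplexes are connected. In a $2$-dimensional complex, the second homology of a subcomplex embeds in that of the complex. This gives the following.

\begin{lem} \label{lem:dim_two}
If $\Delta_2(\Gamma)$ has dimension $2$, then $I(\Gamma)$ has a linear resolution over $k$ if and only if $\tilde H_2(\Delta_2(\Gamma);k)=0$.
\end{lem}

A monomial ideal has {\bf linear quotients} if its minimal generators can be ordered $m_1,\ldots,m_s$ so that $(m_1,\ldots,m_{j-1}):m_j$ is generated by variables for every $j \geq 2$. Suppose that $I$ is square-free and generated in one degree, and let $I^\vee$ be the complex with facets $V\setminus F$, where $x^F$ runs over the minimal generators. Then $I$ has linear quotients if and only if $I^\vee$ is shellable \cite{HHZb}, and $I$ has a linear resolution over $k$ if and only if $I^\vee$ is Cohen-Macaulay over $k$ \cite{ER}.

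\subsection{Chordal graphs}

A graph is {\bf chordal} if it has no induced cycle of length at least four. Equivalently, its vertices have an {\bf elimination order}, in which the later neighbours of each vertex form a clique. The clique complex of a connected chordal graph is contractible.

A chordal graph that is not complete stays chordal after the addition of some edge. Indeed, take the last vertex in an elimination order that is not adjacent to all later vertices, and join it to one more of them. The order is still an elimination order.

\section{Completions} \label{sec:completions}

\begin{definition}[{\bf apex, admissible, seed, completion}]
Let $H$ be a set of triples and let $t\notin H$ be a triple. A vertex $v\notin t$ is an {\bf apex} of $t$ if the three triples of $t\cup\{v\}$ other than $t$ lie in $H$. We denote the set of apexes by $\Ap_H(t)$. The triple $t$ is {\bf admissible} for $H$ if every triple of $t\cup\Ap_H(t)$ other than $t$ lies in $H$.

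A {\bf completion} of $\Gamma$ is an ordering of all triples outside $\Gamma$ in which each triple is admissible for the set formed by $\Gamma$ and the preceding triples. A triple that has no apex when it is added is a {\bf seed} of the completion.
\end{definition}

During a completion we call the triples of $\Gamma$ and those added so far {\bf present}. Note that a triple with at most one apex is always admissible. The next lemma is the description of linear quotients by exposed circuits in \cite{Doch}, read backwards.

\begin{lem}[{\bf Linear quotients are completions}] \label{lem:lq}
The ideal $I(\Gamma)$ has linear quotients if and only if $\Gamma$ has a completion.
\end{lem}

\begin{proof}
List the triples outside $\Gamma$ as $t_1,\ldots,t_s$, and let $H=\Gamma\cup\{t_{j+1},\ldots,t_s\}$. The ideal $(x^{t_1},\ldots,x^{t_{j-1}}):x^{t_j}$ is generated by the monomials $x^{t_i\setminus t_j}$ with $i<j$. It contains $x_v$ exactly when $v\notin t_j\cup\Ap_H(t_j)$. Hence it is generated by variables if and only if no $t_i$ with $i<j$ is contained in $t_j\cup\Ap_H(t_j)$. This says that $t_j$ is admissible for $H$. So $t_1,\ldots,t_s$ gives linear quotients if and only if $t_s,\ldots,t_1$ is a completion.
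\end{proof}

\begin{lem}[{\bf The number of seeds}] \label{lem:seeds}
Every completion of $\Gamma$ has exactly $-\tilde\chi(\Delta_2(\Gamma))$ seeds.
\end{lem}

\begin{proof}
When an admissible triple $t$ is added to $H$, the new faces of the $2$-closure are the sets $F$ with $t\subseteq F\subseteq t\cup\Ap_H(t)$. Thus $\tilde\chi$ increases by $1$ at a seed and does not change at any other step. The last complex is a simplex, which has $\tilde\chi=0$.
\end{proof}

\begin{definition}[{\bf closed}]
A set $E$ of triples is {\bf closed} if no $4$-set has exactly three of its triples in $E$.
\end{definition}

\begin{lem} \label{lem:closed}
If a closed set $E$ contains $\Gamma$ and all seeds of some completion of $\Gamma$, then $E$ contains every triple.
\end{lem}

\begin{proof}
Otherwise let $t$ be the first triple of the completion outside $E$. It is not a seed, so it has an apex $v$. Then $t\cup\{v\}$ has exactly three triples in $E$.
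\end{proof}

\section{The circuit of a formula} \label{sec:circuit}

Fix a Boolean formula $\varphi$ in conjunctive normal form, with $n$ variables and $m\geq 2$ clauses of three literals each. In this section we construct a graph $G$ and mark some of its triangles as {\bf open}. The open triangles will be left out of our complex, and adding one of them will act as a signal. Certain open triangles are called inputs and outputs.

\subsection{Gates and wires}

\begin{definition}[{\bf gates}] \mbox{}
\begin{enumerate}
\item Let $P$ be the path $w_1,\ldots,w_8$ together with the edges $w_1w_4$ and $w_5w_8$. A {\bf choice gate} consists of $P$ and two adjacent vertices $u,u'$, each joined to all of $P$. Its open triangles are the eight triangles $uu'w_j$, the input $uw_4w_5$, the positive output $uw_1w_4$ and the negative output $uw_5w_8$. We call $\{w_1,\ldots,w_4\}$ the positive half and $\{w_5,\ldots,w_8\}$ the negative half.

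\item An {\bf OR gate} is the complete graph on six vertices $a,a',b,b',c,c'$. The pairs $aa'$, $bb'$ and $cc'$ are its {\bf axes}. Its open triangles are the output $abc$ and the twelve triangles that contain an axis. Its inputs are $aa'b$, $bb'c$ and $cc'a$.

\item An {\bf AND gate} is a copy of the complete graph on $1,2,3,4$. Its open triangles are the inputs $123$ and $134$ and the output $234$.
\end{enumerate}
\end{definition}

The eight triangles of an OR gate that contain no axis form an octahedron, and the output is the only open one among them.

\begin{definition}[{\bf wire}]
A {\bf wire} from an output $y_1y_2y_3$ of one gate to an input $y_7y_8y_9$ of another consists of three new vertices $y_4,y_5,y_6$ and the edges $y_iy_j$ with $1\leq |i-j|\leq 3$. Its open triangles are $t_i=y_iy_{i+1}y_{i+2}$ for $1\leq i\leq 7$.
\end{definition}

A wire has six $4$-cliques, and the open triangles in the $i$th one are $t_i$ and $t_{i+1}$.

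The graph $G$ is made from the following gates, on pairwise disjoint vertex sets, and the following wires.
\begin{itemize}
\item There is a choice gate for each variable. Its positive and negative outputs stand for the two literals of that variable.
\item There is an OR gate for each clause. Wires run from the three literals of the clause to its three inputs.
\item There is a chain of $m-1$ AND gates. The first receives wires from the outputs of the first two OR gates. Each later one receives wires from the previous AND gate and from the next OR gate. We denote the output of the last one by $z$.
\item There is one more AND gate, the {\bf base}, whose vertices are the integers $1,2,3,4$. Wires run from $z$ to both inputs of the base and to the input of every choice gate.
\end{itemize}
Every input is the end of exactly one wire, while an output may be the start of any number of wires. Let $\Theta$ be the set of all triangles of $G$.

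\subsection{Structure of the circuit}

We order the vertices of $G$ as follows. First come $1,2,3,4$. Then come the other gates, one at a time, each choice gate being listed as $w_1,u,u',w_2,\ldots,w_8$. The new vertices of the wires come last.

\begin{lem} \label{lem:circuit} \mbox{}
\begin{enumerate}
\item Every clique of $G$ lies in a gate or among four consecutive vertices of a wire. Every $4$-clique contains an open triangle.
\item The earlier neighbours of each vertex of $G$ induce a chordal graph.
\item If $G$ has $o$ open triangles and $c_j$ cliques of size $j$, then $o-c_4+c_5-c_6=n$, and $c_j=0$ for $j>6$.
\end{enumerate}
\end{lem}

\begin{proof}
No edge joins two different gates, and a new vertex of a wire has all its neighbours in that wire. Thus the nine vertices of a wire induce exactly the graph in its definition. This is an interval graph, so it is chordal. Part 1 follows by inspecting the gates.

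For part 2, the new vertices of wires have just been dealt with. The earlier neighbours of any other vertex lie in its own gate, and OR gates and AND gates are complete. In a choice gate the earlier neighbours form either a clique, or the edge $uu'$ joined to at most two further vertices.

For part 3, a choice gate contributes $11-9=2$ to the sum. An OR gate contributes $13-15+6-1=3$, and an AND gate contributes $3-1=2$. A wire contributes $5-6=-1$, since $t_1$ and $t_7$ have already been counted. Charge each wire to the gate in which it ends. Then each choice gate contributes $1$ and every other gate contributes $0$.
\end{proof}

\section{The frame} \label{sec:frame}

Most pairs of vertices of $G$ lie in no triangle of $G$. Each such pair would provide a seed, and these seeds could be used to bypass the circuit. We now cover the pairs by further triangles, in such a way that the new triangles create no apexes while the base is empty.

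\subsection{Construction}

For each vertex $v$ of $G$ outside the base, let $G_v$ be the graph whose vertices are all the earlier vertices of $G$ and whose edges are the pairs $rr'$ with $vrr'\in\Theta$. It is chordal by Lemma \ref{lem:circuit}. The first vertex of each connected component of $G_v$, isolated vertices included, is a {\bf root} for $v$.

Let $M$ be the number of pairs $(v,r)$ with $r$ a root for $v$, and put $N=3M+15$. We introduce {\bf spare} vertices $5,6,\ldots,N$ and let $V$ be the set of these vertices and those of $G$. We order $V$ by listing $1,\ldots,N$ first and then the remaining vertices of $G$ in their given order. Among the spare vertices $9,12,\ldots,N-6$ we choose one vertex $p$ and one vertex $\delta(v,r)$ for each of the $M$ pairs, all distinct.

For an integer $v$ with $5\leq v\leq N+1$, let $S_v$ be the tree on $\{1,\ldots,v-1\}$ with edges
\[
 \{v-2,v-3\},\qquad \{v-2,v-4\},\qquad \{v-1,i\}\quad (1\leq i\leq v-4).
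\]
Let $T$ be the tree on the spare vertices obtained by deleting the leaves $1,2,3,4$ from $S_{N+1}$. Each $\delta(v,r)$ is a leaf of $T$ attached to $N$. For a vertex $v$ of $G$ outside the base, let $T_v$ be the tree obtained from $T$ by attaching $\delta(v,r)$ to $p$ instead of $N$, for every root $r$ for $v$.

\begin{definition}[{\bf the complexes $\Sigma$ and $\Gamma_\varphi$}]
For $v\in V$ define a graph $L_v$ on the set of all vertices before $v$ as follows.
\begin{enumerate}
\item If $v$ is in the base, then $L_v$ is complete.
\item If $v$ is spare, then $L_v=S_v$.
\item Otherwise $L_v$ is the union of $G_v$, $T_v$ and the edges $\{r,\delta(v,r)\}$, where $r$ runs over the roots for $v$.
\end{enumerate}
Let $\Sigma$ be the set of triples $\{v\}\cup e$ with $v\in V$ and $e$ an edge of $L_v$. Then $\Theta\subseteq\Sigma$, and we call $\Sigma\setminus\Theta$ the {\bf frame}. Finally, $\Gamma_\varphi$ is obtained from $\Sigma$ by removing the open triangles.
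\end{definition}

All of this can be computed from $\varphi$ in polynomial time. We record three consequences of the definition.
\begin{itemize}
\item[(F1)] Every triangle of the frame contains a spare vertex.
\item[(F2)] If the last vertex $v$ of a triangle of $\Sigma$ is spare, then the differences between $v$ and the other two vertices are $(2,3)$, $(2,4)$, or $(1,j)$ with $j\geq 4$. In particular the two largest vertices differ by at most $2$.
\item[(F3)] The only triangle of $\Sigma$ that consists of $\delta(v,r)$ and two vertices of $G$ is $\{v,r,\delta(v,r)\}$.
\end{itemize}

\subsection{Properties of the frame}

\begin{lem} \label{lem:links}
For $v\neq 1$ the graph $L_v$ is connected and chordal, and every triangle of $L_v$ forms a $4$-clique of $G$ with $v$. The faces of $\Delta_2(\Sigma)$ with at least four vertices are the cliques of $G$ with at least four vertices, and $\Delta_2(\Sigma)$ is contractible.
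\end{lem}

\begin{proof}
The first sentence is clear for the base and for spare vertices. In the remaining case, each component of $G_v$ is joined to the tree $T_v$ by one edge. So $L_v$ is connected, and all its cycles lie in $G_v$. This proves the first sentence.

If all triples of a $4$-set lie in $\Sigma$ and $v$ is its last vertex, then the other three vertices form a triangle of $L_v$. So the set is a clique of $G$, and the description of the faces follows. Consequently $\Delta_2(\Sigma)$ is built from the vertex $1$ by adding each later vertex $v$ as a cone over the clique complex of $L_v$. These clique complexes are contractible, so the homotopy type never changes.
\end{proof}

The next lemma is the reason for the particular trees that we have chosen.

\begin{lem}[{\bf The frame is inert while the base is empty}] \label{lem:inert}
Let $\Sigma'=\Sigma\setminus\{123,134,234\}$. If at least three triples of a $4$-set $Q$ lie in $\Sigma'$, then $Q$ is a clique of $G$.
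\end{lem}

\begin{proof}
Let $v$ be the last vertex of $Q$ and let $R=Q\setminus\{v\}$. If $R$ is a triangle of $L_v$ we apply Lemma \ref{lem:links}. Otherwise $R\in\Sigma'$, and $R$ is the vertex set of a path with two edges in $L_v$. If both edges lie in $G_v$, then $R\in\Theta$ by (F1), and so $Q$ is a clique. It remains to show that no other path with two edges in $L_v$ has its vertex set in $\Sigma'$.

For $5\leq v\leq N+1$, the vertex sets of these paths in $S_v$ are
\[
 \{v-4,v-3,v-2\},\qquad \{v-4,v-2,v-1\},\qquad \{i,j,v-1\}\quad (i<j\leq v-4).
\]
Those contained in the base are $123$, $134$ and $234$. For the others, the differences between the last vertex and the other two are $(1,2)$, $(1,3)$, or both at least $3$. By (F2) they do not lie in $\Sigma$. This settles the case of a spare vertex $v$, and also all paths in $T$.

Now let $v$ be a vertex of $G$ outside the base. A path that lies neither in $T$ nor in $G_v$ passes through a vertex $\delta=\delta(v,r)$ or ends at one. The neighbours of $\delta$ in $L_v$ are $p$ and $r$. There are three cases.
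\begin{itemize}
\item The vertex set is $\{\delta,p,N\}$ or $\{\delta,p,\delta(v,r')\}$. Its two largest vertices differ by at least $3$, so (F2) excludes it.
\item The vertex set is $\{p,\delta,r\}$. If $r$ is in the base, then (F2) excludes it in the same way. If not, then $r$ is its last vertex. But $p\delta$ is not an edge of $T_r$, because $r\neq v$.
\item The vertex set is $\{\delta,r,r'\}$ for an edge $rr'$ of $G_v$. Since $r'\neq v$, it is excluded by (F3). \qedhere
\end{itemize}
\end{proof}

\begin{lem} \label{lem:pair}
Let $u,u'$ be the two distinguished vertices of a choice gate.
\begin{enumerate}
\item No triangle of $\Gamma_\varphi$ contains both $u$ and $u'$.
\item If $uvx$ and $u'vx$ both lie in $\Sigma$, then $vx$ is an edge of $P$ or of $T_u\cap T_{u'}$.
\end{enumerate}
\end{lem}

\begin{proof}
The triangles of $G$ that contain $uu'$ are open. A triangle of the frame containing $uu'$ would be $\{u',u,\delta(u',u)\}$. However $u$ is not a root for $u'$, since the earlier vertex $w_1$ is adjacent to $u$ in $G_{u'}$. This proves part 1.

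For part 2, suppose first that $v$ and $x$ are vertices of $G$. Then both triangles lie in $\Theta$. As $u'$ belongs to no wire, $vx$ is an edge of $P$. If $v$ and $x$ are both spare, then $vx$ is an edge of $T_u$ and of $T_{u'}$. If exactly one of them is spare, then it is one of the vertices $\delta(\cdot,\cdot)$, and the two triangles contradict (F3).
\end{proof}

\begin{prop}[{\bf $I(\Gamma_\varphi)$ always has a linear resolution}] \label{prop:linres}
The complex $\Delta_2(\Gamma_\varphi)$ has dimension $2$ and reduced Euler characteristic $-n$. The ideal $I(\Gamma_\varphi)$ has a linear resolution over every field.
\end{prop}

\begin{proof}
Write $\Delta=\Delta_2(\Gamma_\varphi)$. By Lemmas \ref{lem:circuit} and \ref{lem:links}, $\Delta$ is obtained from the contractible complex $\Delta_2(\Sigma)$ by removing the open triangles and all cliques of $G$ with at least four vertices. So $\dim\Delta=2$, and $\tilde\chi(\Delta)=-n$ by part 3 of Lemma \ref{lem:circuit}.

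Fix a field $k$. Since $\Delta$ has the same edges as $\Delta_2(\Sigma)$, the space $\tilde H_1(\Delta;k)$ is spanned by the boundaries of the open triangles. Let $W$ be the subspace spanned by the boundaries of the $n$ triangles $uu'w_1$, one from each choice gate. Call a triple {\bf trivial} if the class of its boundary lies in $W$. The triangles of $\Gamma_\varphi$ are trivial. If three triples of a $4$-set are trivial, then so is the fourth.

The output of each OR gate is trivial, because the other seven faces of its octahedron lie in $\Gamma_\varphi$. Triviality passes along wires and through AND gates. It therefore reaches $z$, the base, and the inputs of the choice gates. In a choice gate it passes from $uu'w_1$ to each $uu'w_j$ in turn, and then to both outputs. From there it reaches the inputs of the OR gates, and it passes around each axis. So all open triangles are trivial, and $\dim_k\tilde H_1(\Delta;k)\leq n$. Hence
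\[
 \dim_k\tilde H_2(\Delta;k)=\tilde\chi(\Delta)+\dim_k\tilde H_1(\Delta;k)\leq 0,
\]
and Lemma \ref{lem:dim_two} applies.
\end{proof}

\section{Linear quotients and satisfiability} \label{sec:main}

\begin{prop}[{\bf A satisfying assignment gives a completion}] \label{prop:yes}
If $\varphi$ is satisfiable, then $\Gamma_\varphi$ has a completion.
\end{prop}

\begin{proof}
We first add the open triangles, which takes us from $\Gamma_\varphi$ to $\Sigma$. During this stage, by Lemma \ref{lem:links}, every apex of a triangle forms a $4$-clique of $G$ with it.

To {\bf send} a present output along a wire is to add $t_2,\ldots,t_7$ in this order. For $2\leq i\leq 6$ the only apex of $t_i$ is $y_{i-1}$, because $t_{i+1}$ is absent. The same holds for the input $t_7$, provided that each $4$-clique of its gate through $t_7$ has another absent triangle. This proviso will always hold below. In an AND gate the output will be absent. In an OR gate all triangles through the axis in question will be absent. In a choice gate one of $uu'w_4$ and $uu'w_5$ will be absent. Note also that an output has no apex in a wire when it is added, since none of its wires has yet been used.

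Fix a satisfying assignment and proceed as follows.
\begin{enumerate}
\item In the choice gate of a true variable add $uu'w_j$ for $j=1,2,3,4$, and then the positive output. For a false variable use $j=8,7,6,5$ and the negative output. Each of these triangles has at most one apex.

\item For each clause, send one true literal to its OR gate. Say that it arrives at the axis $aa'$; the other cases are symmetric. The pairs $vx$ for which $avx$ and $a'vx$ are both present form the path $b,c',b',c$. Add the remaining triangles $aa'v$, moving outwards along this path from the third vertex of the input. Each has one apex. Then add $abc$, whose only apex is $a'$.

\item Send the outputs of the OR gates through the chain of AND gates, adding the output of each AND gate once both its inputs are present. Send $z$ along all its wires, and add the output of the base. Each of these outputs has one apex.

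\item In each choice gate add the other four triangles $uu'w_j$, continuing along the path $w_1,\ldots,w_8$ in the same direction as before. Then add the other output. Each of these triangles has one apex.

\item Two axes of each OR gate remain. Call them $e$ and $f$. At this point a triangle of the gate is present exactly when it contains neither $e$ nor $f$. Send the literal that belongs to $e$. Then add the other three triangles $e\cup\{v\}$ in any order in which the last $v$ lies in $f$.

When $e\cup\{v\}$ is added, its apexes are the vertices $x$ such that $e\cup\{x\}$ is present and $vx\neq f$. By the choice of order, $v$ and its apexes do not include both ends of $f$. So all other triples formed from $e$, $v$ and the apexes are present, and the step is admissible.

Finally, send the literal that belongs to $f$ and add the other three triangles through $f$. These steps are admissible because all triangles of the gate that do not contain $f$ are present.
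\end{enumerate}

We now pass from $\Sigma$ to the set of all triples, treating the vertices $v\in V$ in increasing order. Suppose that all triples of vertices before $v$ are present. Starting from $L_v$, add edges one at a time, keeping the graph chordal, until it is complete. Whenever an edge $xy$ is added to the current graph $L$, add the triple $t=vxy$.

A vertex $w$ after $v$ is not an apex of $t$. Otherwise $t$ would be a triangle of $L_w$, and by Lemma \ref{lem:links} it would lie in $\Theta$ and be present already. So the apexes of $t$ are the common neighbours of $x$ and $y$ in $L$. They are pairwise adjacent, since $L$ has no induced $4$-cycle. Hence $t$ is admissible.
\end{proof}

\begin{prop}[{\bf A completion gives a satisfying assignment}] \label{prop:no}
If $\Gamma_\varphi$ has a completion, then $\varphi$ is satisfiable.
\end{prop}

\begin{proof}
Fix a completion and suppose that $\varphi$ is not satisfiable. We will construct a closed set $E$ that contradicts Lemma \ref{lem:closed}.

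\medskip
\noindent\emph{The seeds.} Let $e_i=\{u_i,u_i'\}$ be the distinguished pair of the $i$th choice gate. By Lemma \ref{lem:pair} no triangle of $\Gamma_\varphi$ contains $e_i$. So the first added triple that contains $e_i$ is a seed, say $e_i\cup\{s_i\}$. These $n$ seeds are distinct, since the $e_i$ are disjoint. By Lemma \ref{lem:seeds} and Proposition \ref{prop:linres} there are no others.

The vertex $s_i$ may be anywhere in $V\setminus e_i$. Let $\Lambda_i$ be the graph on $V\setminus e_i$ whose edges are those of $T_{u_i}\cap T_{u_i'}$ and those of the paths $w_1,\ldots,w_4$ and $w_5,\ldots,w_8$ in the $i$th choice gate. Let $K_i$ be the vertex set of the component of $\Lambda_i$ containing $s_i$. Thus $K_i$ is a half of the gate, or a set of spare vertices, or a single vertex.

\medskip
\noindent\emph{The set $E$.} We declare some open triangles to be {\bf on}.
\begin{itemize}
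\item An output of the $i$th choice gate is on if $K_i$ is the corresponding half.
\item All open triangles of a wire are on if the output at its start is on.
\item In an OR gate, the four triangles through an axis are on if the input through that axis is on. The output is on if some input is on.
\item The output of an AND gate is on if both inputs are on.
\end{itemize}
At most one literal of each variable is on. As $\varphi$ is not satisfiable, some clause has no literal that is on. Therefore $z$ is not on, and neither are the inputs of the choice gates or the open triangles of the base. Let
\[
 E=\Gamma_\varphi\cup\{\mbox{triangles that are on}\}\cup\{e_i\cup\{v\} : 1\leq i\leq n,\ v\in K_i\}.
\]
This set contains $\Gamma_\varphi$ and all the seeds, and it does not contain $z$. It remains to show that $E$ is closed. Suppose that a $4$-set $Q$ has exactly three triples in $E$.

\medskip
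\noindent\emph{Case 1: $Q$ contains no $e_i$.} The three triples then lie in $\Sigma\setminus\{123,134,234\}$, so $Q$ is a clique of $G$ by Lemma \ref{lem:inert}. Every $4$-clique of a choice gate contains its pair $e_i$. So $Q$ lies in a wire, an AND gate or an OR gate.

In a wire, the two open triangles of $Q$ are both on or both not on. So $Q$ has four or two triples in $E$. An AND gate has one, two or four triples in $E$. In an OR gate, $Q$ contains one axis or two. If it contains two, then each accounts for two of its triples, and the number in $E$ is even. If it contains one, then either the triangles through that axis are not on and $Q$ has at most two triples in $E$, or they are on, the output is on, and $Q$ has four. Each possibility is a contradiction.

\medskip
\noindent\emph{Case 2: $Q=e_i\cup\{v,x\}$.} Write $e_i=\{u,u'\}$. If $vx=e_j$ for some $j$, then $Q$ has at most two triples in $E$, because $e_j\not\subseteq K_i$ and $e_i\not\subseteq K_j$. So $vx$ is not such a pair, and each of $uvx$ and $u'vx$ that lies in $E$ lies in $\Sigma$.

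Suppose that $uvx$ and $u'vx$ both lie in $E$. Then exactly one of $v$ and $x$ lies in $K_i$. By Lemma \ref{lem:pair}, $vx$ is an edge of $P$ or of $T_u\cap T_{u'}$. It is not $w_4w_5$, because the input of the gate is not on. If it is $w_1w_4$ or $w_5w_8$, then its ends lie in one half, and otherwise it is an edge of $\Lambda_i$. In every case $v$ and $x$ lie in the same component of $\Lambda_i$, which is a contradiction.

The other possibility is that $v,x\in K_i$ and exactly one of $uvx$ and $u'vx$ lies in $E$. If $K_i$ is a half, then its output is on. So both triples lie in $E$ when $vx$ is an edge of $P$, and neither does otherwise. If $K_i$ consists of spare vertices, then the edges of $T_u\cap T_{u'}$ within $K_i$ form a spanning tree of $K_i$. Since $T_u$ and $T_{u'}$ are trees, neither has any further edge within $K_i$. So again both triples lie in $E$ or neither does. This last contradiction shows that $E$ is closed.
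\end{proof}

\begin{thm}[{\bf Main theorem}] \label{thm:main}
From a formula $\varphi$ one can compute in polynomial time a square-free monomial ideal $I$, generated in degree $3$, such that
\begin{enumerate}
\item $I$ has a linear resolution over every field, and
\item $I$ has linear quotients if and only if $\varphi$ is satisfiable.
\end{enumerate}
\end{thm}

\begin{proof}
Take $I=I(\Gamma_\varphi)$. Part 1 is Proposition \ref{prop:linres}. Part 2 follows from Lemma \ref{lem:lq} and Propositions \ref{prop:yes} and \ref{prop:no}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main_intro} and Corollary \ref{cor:shell_intro}]
An ordering of the generators can be checked in polynomial time, so the problem lies in NP. Satisfiability of formulas with three literals in each clause is NP-complete \cite{GJ}, so Theorem \ref{thm:main} settles the case $d=3$. For larger $d$, multiply $I$ by the product of $d-3$ new variables. This affects neither linear quotients nor the linearity of the resolution.

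For the corollary, the complex $I(\Gamma_\varphi)^\vee$ is pure of dimension $|V|-4$ on the vertex set $V$. It is Cohen-Macaulay over every field, and it is shellable exactly when $\varphi$ is satisfiable.
\end{proof}

\section{Linear resolutions over all fields} \label{sec:all_fields}

A sentence of {\bf counting monadic second-order logic} about a pure $2$-dimensional complex may quantify over vertices, triangles, sets of vertices and sets of triangles. It may test equality, incidence, membership, and the size of a set modulo a fixed integer.

This language suffices for the cycles used in \cite{CFa} in characteristic $2$. For example, suppose that $\Delta_2(\Gamma)$ has dimension $2$. By Lemma \ref{lem:dim_two}, the ideal $I(\Gamma)$ has a linear resolution in characteristic $2$ exactly when no non-empty set of triangles of $\Gamma$ covers every pair of vertices an even number of times. This is a sentence of the kind described. We show that there is no counterpart for all fields, even among these complexes.

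We use the following form of Courcelle's recognizability theorem \cite{Cou}.

\begin{thm}[Courcelle \cite{Cou}] \label{thm:courcelle}
Fix a sentence $\psi$ of counting monadic second-order logic and an integer $s$. The $3$-uniform hypergraphs with $s$ labelled vertices can be divided into finitely many types so that, when two of them are glued along their labelled vertices, the truth of $\psi$ in the result depends only on their types.
\end{thm}

\begin{proof}[Proof of Theorem \ref{thm:logic_intro}]
For $j\geq 2$ let $A_j$ have labelled vertices $a_h,b_h$ with $h\in\mathbb Z/3$ and further vertices $c_i$ with $i\in\mathbb Z/3j$. Its triangles are
\[
 c_ic_{i+1}a_{i+1},\qquad c_ia_ia_{i+1},\qquad b_{h-1}b_hc_{hj},\qquad b_hc_ic_{i+1}\quad (hj\leq i<(h+1)j).
\]
This is a triangulated cylinder with one end wrapped $j$ times around the cycle $\alpha=a_0a_1a_2$ and the other end equal to the cycle $\beta=b_0b_1b_2$. Every edge outside $\alpha$ and $\beta$ lies in exactly two triangles, and the triangles are connected through such edges. So a $2$-chain of $A_j$ whose boundary is supported on $\alpha\cup\beta$ is a multiple of the fundamental chain, whose boundary is $\beta-j\alpha$.

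Let $\Gamma_{j,\ell}$ be obtained by gluing $A_j$ and $A_\ell$ along their labelled vertices. It has a non-zero $2$-cycle over $k$ exactly when $j=\ell$ in $k$, and such a cycle uses every triangle. In particular $\Gamma_{j,\ell}$ contains no hollow tetrahedron, so its $2$-closure has dimension $2$. By Lemma \ref{lem:dim_two}, $I(\Gamma_{j,\ell})$ has a linear resolution over $k$ if and only if $j\neq\ell$ in $k$.

Now let $\psi$ be any sentence. By Theorem \ref{thm:courcelle} there are $j$ and $j'\geq j+3$ such that $A_j$ and $A_{j'}$ have the same type. Then $\psi$ does not distinguish $\Gamma_{j,j+1}$ from $\Gamma_{j',j+1}$. The first gives a linear resolution over all fields, while the second fails in any characteristic dividing $j'-j-1\geq 2$. Similarly $\psi$ does not distinguish $\Gamma_{j,j}$ from $\Gamma_{j',j}$, and only the second of these gives a linear resolution in characteristic $0$.
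\end{proof}

\end{document}
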